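\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\tP}{\tilde P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tv}[1]{\lVert #1\rVert}

\title{Secure Function Computation Among Many Users:\\ Single-Letter Feasibility and a Strong Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data, Kurri, Ravi and Prabhakaran showed that two users with a fixed number of rounds can compute a randomized function with vanishing error and leakage rate only if a perfectly secure one-shot protocol exists. They asked for a characterization with three or more users. For a public channel, we prove that the same equivalence holds for any number of users, any input distribution and any family of coalitions. We also prove an exponential strong converse: when the single-letter condition fails, the total simulation error is at least $1-e^{-cn}$. For private links, we show that asymptotic security is equivalent to one-shot statistical security. This holds on the complete graph for all input distributions, and on every graph for inputs of full support. For two users, we remove the bound on the number of rounds from both the strong converse and the rate region. Examples show that, in the last two settings, statistical security cannot be replaced by perfect security.
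\end{abstract}

\section{Introduction}

Information-theoretic security was first developed for users who trust one another and fear an outsider, as in Shannon's cipher system~\cite{Shannon} and in secret-key agreement~\cite{Maurer,AC}. In secure computation the users are themselves the adversaries. Each of $k$ users observes one component of a memoryless source, and together they must produce outputs with a prescribed conditional distribution. They follow the protocol, but no admissible coalition should learn more than its own inputs and outputs imply.

Data, Kurri, Ravi and Prabhakaran~\cite{DKRP} treated two users who talk for a fixed number of rounds. By their Theorem~1, block coding with vanishing error and leakage rate permits exactly those functions that have a perfectly secure protocol for a single input pair. They also found the rate region. In their closing discussion they ask for a single-letter characterization of feasibility among three or more terminals. That question is the subject of this paper.

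Without privacy, the two-user rate regions are due to Kaspi~\cite{Kaspi}, Ma and Ishwar~\cite{MI}, and Yassaee, Gohari and Aref~\cite{YGA}. Their converses, like that of~\cite{DKRP}, condition on the future of one input and the past of the other. This device has no direct counterpart for three correlated inputs. Tyagi and Watanabe proved a strong converse for the sum-rate with boundedly many rounds~\cite{TW20}, and strong converses for oblivious transfer and bit commitment~\cite{TW15}.

In cryptography, the securely computable deterministic two-user functions were characterized by Beaver~\cite{Beaver} and Kushilevitz~\cite{Kush}, and randomized functions were studied by Maji, Prabhakaran and Rosulek~\cite{MPR}. Basu et al.\ showed that one-shot perfect security is decidable for a given number of rounds~\cite{BKMN22}, and for binary inputs without a bound on the rounds~\cite{BKMN26}. For many users, the results of~\cite{BGW,CCD,NP} tell when \emph{all} functions can be computed. The multi-terminal characterization of Tyagi, Narayan and Gupta~\cite{TNG} hides only the function value from an eavesdropper. We know of no earlier single-letter characterization for three or more users with correlated inputs under the privacy requirement of~\cite{DKRP}.

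Our contributions are the following.
\begin{itemize}
\item Over a public channel with a fixed number of rounds, asymptotic security is equivalent to one-shot perfect security, for all $k$, all input distributions and all families of coalitions (Theorem~\ref{thm:public}). When this condition fails, an exponential strong converse holds. The case $k=2$ contains~\cite[Theorem~1]{DKRP}, and the strong converse is new already there.
\item With private links and any number of rounds, asymptotic security is equivalent to one-shot statistical security under a condition on the support of the inputs (Theorem~\ref{thm:links}). The condition always holds on the complete graph, and it holds on every graph when the inputs have full support.
\item For two users and any number of rounds, we give a strong converse with an explicit exponent (Theorem~\ref{thm:two}) and the rate region (Theorem~\ref{thm:rate}).
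\item The equivalence with \emph{perfect} security fails if the number of rounds may grow, and it fails if three users have private links (Propositions~\ref{prop:rounds} and~\ref{prop:links}).
\end{itemize}
We do not settle every combination of graph and input distribution. Section~\ref{sec:disc} states what remains.

The main new tool is Lemma~\ref{lem:pin}, which single-letterizes the Markov chains of all users with one auxiliary variable. It builds on the idea of pinning random coordinates~\cite{Montanari,RT}. The change of measure follows~\cite{TW20}, as does the use of the Csisz\'ar sum identity after that change. Embedding one input among dummy inputs is standard~\cite{BBCR}, and keeping a random fraction of the dummies hidden is related to anchoring~\cite{BVY}.

Section~\ref{sec:def} gives the model, Section~\ref{sec:res} the theorems, and Section~\ref{sec:role} the examples. Complete proofs of the theorems are in the appendices.

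\section{Problem Formulation and Definitions}\label{sec:def}

All alphabets are finite, logarithms are natural, and $\tv{\cdot}$ is total variation distance (half the $\ell_1$ distance). User $j\in[k]$ has input $X_j$ and output $Z_j$. Write
\[
X=(X_1,\dots,X_k),\quad Z=(Z_1,\dots,Z_k),\quad A_j=(X_j,Z_j),\quad A=(A_1,\dots,A_k).
\]
A \emph{function} is a p.m.f.\ $q=q_Xq_{Z|X}$ of $A$. Its alphabet is $\cA$, and $L=\log|\cA|$. Subscripts select users, as in $A_S$ or $Z_{-j}$. Parentheses select positions in a block of length $n$, as in $A(i)$, $A(R)$ or $A({<}i)$. A nonempty family $\cS$ of subsets of $[k]$ lists the coalitions. \emph{Privacy against each user} means $\cS=\{\{1\},\dots,\{k\}\}$.

\begin{definition}\label{def:prot}
A \emph{schedule} is a sequence $\sigma=(\sigma(1),\dots,\sigma(r))$ of users, with $r\ge1$. A \emph{public protocol} with schedule $\sigma$ and blocklength $n$ runs as follows. The inputs $X^n$ have p.m.f.\ $q_X^n$, and common randomness $M_0$ is independent of them. In round $t$, user $\sigma(t)$ broadcasts a message $M_t$ generated from $(X^n_{\sigma(t)},M_{<t})$ and private randomness. User $j$ then generates $Z_j^n$ from $X_j^n$ and $M=(M_0,\dots,M_r)$. We write $P$ for the induced p.m.f.\ of $(M,A^n)$.
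\end{definition}

\begin{definition}\label{def:sec}
The function $q$ is \emph{asymptotically} securely computable if for every $\epsilon>0$ some protocol satisfies
\begin{align}
\tv{P_{A^n}-q^n}&\le\epsilon,\label{eq:corr}\\
I(M;A^n|A_S^n)&\le n\epsilon\qquad(S\in\cS).\label{eq:priv}
\end{align}
It is \emph{statistically} securely computable if this can be done with $n=1$, and \emph{perfectly} securely computable if it can be done with $n=1$ and $\epsilon=0$. Unless a schedule is named, the number of rounds may depend on $\epsilon$.
\end{definition}

Running copies in parallel makes $n$ as large as we like. For two users and a fixed alternating schedule, the asymptotic and perfect notions are those of~\cite{DKRP}.

\begin{definition}
A \emph{simulator} for $S$ is a conditional p.m.f.\ $s_S(m|a_S^n)$. The \emph{simulation error} of a protocol is $\varepsilon_S=\min_{s_S}\tv{P-q^ns_S}$. A family of protocols obeys the \emph{strong converse with exponent} $c>0$ if each of its members, whatever its blocklength $n$, satisfies
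\begin{equation}\label{eq:sc1}
\sum_{S\in\cS}\varepsilon_S\ge1-e^{-cn}
\end{equation}
and, for every $\eta\in(0,1]$,
\begin{equation}\label{eq:sc2}
\tv{P_{A^n}-q^n}\le1-\eta\quad\Longrightarrow\quad\max_{S\in\cS}I(M;A^n|A_S^n)\ge\eta\Big(cn-\log\frac1\eta\Big).
\end{equation}
\end{definition}

By \eqref{eq:sc2}, such a family cannot have a vanishing leakage rate even if the error is only required to stay away from one.

\begin{definition}\label{def:net}
A protocol \emph{on a graph} $\mathsf G$ with vertex set $[k]$ may also send private messages along the edges of $\mathsf G$, and all users may speak in each round. The messages and the output of user $j$ are functions of $X_j^n$, its private randomness $\rho_j$, the common randomness, and what it has received. The \emph{view} $V_S$ consists of the common randomness, all broadcasts, and the private randomness and received messages of the members of $S$. Definition~\ref{def:sec} applies with $V_S$ in place of $M$.
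\end{definition}

If $\mathsf G$ is connected and $\emptyset\notin\cS$, the links can emulate the broadcasts and the common randomness, so this is the usual network model. If $\mathsf G$ has no edges, it is the public model.

\section{Feasibility and Rate Region}\label{sec:res}

A perfectly secure public protocol with schedule $\sigma$ is the same thing as a p.m.f.\ $p$ of $(U,A)$, where $U=(U_0,\dots,U_r)$, such that $p_A=q$ and
\begin{align}
I(U_0;X)&=0,\label{eq:c0}\\
I(U_t;X|X_{\sigma(t)},U_{<t})&=0\qquad(t\in[r]),\label{eq:c1}\\
I(Z_j;X,Z_{-j}|X_j,U)&=0\qquad(j\in[k]),\label{eq:c2}\\
I(U;A|A_S)&=0\qquad(S\in\cS).\label{eq:c3}
\end{align}
By Lemma~\ref{lem:card}, each $U_t$ needs at most $|\cA|$ values. Let $\sigma^+=(\sigma(1),\dots,\sigma(r),1,\dots,k)$.

\begin{theorem}\label{thm:public}
Let $k$, $q$ and $\sigma$ be arbitrary.

(i) With privacy against each user, $q$ is asymptotically securely computable with schedule $\sigma$ if and only if some $p$ with $p_A=q$ satisfies \eqref{eq:c0}--\eqref{eq:c3}. If there is no such $p$, the protocols with schedule $\sigma$ obey the strong converse with some exponent $c>0$.

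(ii) For arbitrary $\cS$, either $q$ is perfectly securely computable with schedule $\sigma^+$, or the protocols with schedule $\sigma$ obey the strong converse with some exponent $c>0$. Hence $q$ is asymptotically securely computable with some fixed schedule if and only if it is perfectly securely computable.
\end{theorem}

\begin{remark}
A perfectly secure protocol stays perfectly secure when $q_X$ is replaced by a p.m.f.\ with the same or smaller support, since $p(u,z|x)$ does not change. So part~(ii) of \cite[Theorem~1]{DKRP} extends as well.
\end{remark}

\begin{remark}\label{rem:ghz}
To see the difficulty with three users, let $X$ be uniform on the binary triples with $X_1\oplus X_2\oplus X_3=0$. The only product sets inside this support are single points. Dummy inputs can therefore be made conditionally independent only by revealing them completely. Now let a protocol also announce the parity of $X_1^n$. This costs one bit of leakage in all, but once the dummies are public it discloses the real input of user~1.
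\end{remark}

\begin{remark}
The constant $1$ in \eqref{eq:sc1} is optimal. Two users can toss a public coin to decide who sends their input, and the other then draws both outputs and returns the sender's. This gives $\varepsilon_1+\varepsilon_2\le1$ for every function.
\end{remark}

\begin{proof}[Proof sketch of Theorem~\ref{thm:public}]
We reveal the inputs at all but a small random fraction of the positions and examine one hidden position. Because the hidden fraction is positive, leaks like the one in Remark~\ref{rem:ghz} do no harm. Because it is small, a speaker's hidden inputs carry little entropy, and the Markov chains survive approximately. The fraction is drawn at random from many separated scales, so that one choice serves all users and rounds. Compactness finishes the proof. Details are in Appendix~\ref{app:public}.
\end{proof}

\subsection*{When private links are available}

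Call a coalition $S$ \emph{rectangular} if, for every $x_S$ of positive probability, the support of $q(x_{S^c}|x_S)$ is a Cartesian product over the connected components of $\mathsf G-S$.

\begin{theorem}\label{thm:links}
Suppose every $S\in\cS$ is rectangular. Then $q$ is asymptotically securely computable on $\mathsf G$ if and only if it is statistically securely computable on $\mathsf G$. If $r$ rounds suffice for the former, $r+k$ rounds suffice for the latter. The hypothesis holds in each of these cases:
\begin{enumerate}
\item[(a)] $\mathsf G$ is complete, or more generally $\mathsf G-S$ is connected for all $S\in\cS$, and $q$ is arbitrary;
\item[(b)] $q_X$ has full support, and $\mathsf G$ and $\cS$ are arbitrary.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
Before running the block protocol, the users generate dummy inputs. They do so in such a way that, for every coalition, a constant fraction of the dummies is as well hidden as a real input. See Appendix~\ref{app:links}.
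\end{proof}

\subsection*{When two users have unlimited interaction}

In this subsection $k=2$ and privacy is required against each user. Let $\delta$ be the infimum of $\varepsilon_1+\varepsilon_2$ over all protocols of blocklength one, with any number of rounds.

\begin{theorem}\label{thm:two}
If $\delta=0$, then $q$ is statistically securely computable. If $\delta>0$, the family of all protocols, with no bound on rounds or communication, obeys the strong converse with exponent $\delta^2/42$.
\end{theorem}

The rates of a protocol are $R_0=\frac1n\log|\mathcal M_0|$ and $R_j=\frac1n\sum_{t:\sigma(t)=j}\log|\mathcal M_t|$, where $\mathcal M_t$ is the alphabet of $M_t$. A triple is \emph{achievable} if, for every $\epsilon>0$, some protocol satisfies \eqref{eq:corr} and \eqref{eq:priv} with rates exceeding the triple by at most $\epsilon$. Put
\[
C=I(A_1;A_2)-I(X_1;X_2)=I(X_1;Z_2|X_2)+I(X_2;Z_1|X_1)+I(Z_1;Z_2|X).
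\]

\begin{theorem}\label{thm:rate}
If $\delta=0$, the achievable triples are the nonnegative solutions of
\[
R_1\ge I(X_1;Z_2|X_2),\qquad R_2\ge I(X_2;Z_1|X_1),\qquad R_0+R_1+R_2\ge C.
\]
Moreover, $\delta=0$ if and only if total rate $C$ is achievable when \eqref{eq:priv} is not required.
\end{theorem}

This region was obtained in \cite[Corollary~1]{DKRP} for perfectly securely computable functions, a strictly smaller class by Proposition~\ref{prop:rounds}. The last assertion is a version of their cut-set criterion \cite[Theorem~3]{DKRP} that counts common randomness and needs no hypothesis on the function. The proofs are in Appendices~\ref{app:two} and~\ref{app:rate}.

\section{Role of Interaction and Private Links}\label{sec:role}

\subsection{Unlimited interaction}

\begin{proposition}\label{prop:rounds}
Some two-user function is statistically, but not perfectly, securely computable with privacy against each user.
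\end{proposition}

The example is a Tartar square. This configuration is known from bi-convexity~\cite{AH}, and it was brought to secure computation in~\cite{BKMN22,BKMN23}. We include the argument for completeness.

\begin{proof}
Let $X_1,X_2$ be independent uniform bits. The users repeat a cycle of four steps. In steps $1,2,3,4$, the speaker stops with probability $1/2$ if, respectively, $X_1=0$, $X_2=0$, $X_1=1$, $X_2=1$. Both output the number $z$ of the stopping step, and this defines $q$. A cycle is survived with probability $1/4$ on every input, so the number of completed cycles is independent of $A$. Truncation after many cycles gives statistical security.

Suppose a perfectly secure protocol exists. We may assume that its last message announces $z$. Privacy makes $p(u|x,z)$ invariant under changing one input within the support, and for each $z$ that support is a rectangle. So the final posterior of $X$ is $q(\cdot|z)$. Given any partial transcript the inputs are independent, and a posterior is described by the point $(\Pr[X_1=1],\Pr[X_2=1])$. The four possible final points are
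\[
(0,\tfrac12),\qquad(\tfrac23,0),\qquad(1,\tfrac23),\qquad(\tfrac12,1).
\]
A message moves only the speaker's coordinate, and no two of these points agree in a coordinate. By backward induction every posterior is one of the four. But the initial posterior is $(\frac12,\frac12)$.
\end{proof}

\subsection{Private links}

\begin{proposition}\label{prop:links}
On the complete graph with three users and privacy against each user, some function is statistically securely computable in a fixed number of rounds, but is not perfectly securely computable in any number of rounds.
\end{proposition}

\begin{proof}
There are no inputs. Let $\lambda\in(0,1)$ be transcendental. Let $Z_1,Z_2,F$ be independent bits, with $Z_1,Z_2$ uniform and $\Pr[F=1]=\lambda$, and let $Z_3=Z_1\oplus Z_2\oplus F$. Each $Z_j$ is independent of $F$.

For feasibility, let user $j$ draw $\xi_j$ uniformly from $\mathbb Z_b$. Choose $g:\mathbb Z_b\to\{0,1\}^3$ so that $g(\xi_1+\xi_2+\xi_3)$ is within $O(1/b)$ of $q$. Each bit of this value is a cubic polynomial in the indicators of the events $\xi_j=\xi$. The protocol of~\cite{BGW} evaluates it in a number of rounds independent of $b$, and user $j$ learns nothing beyond $\xi_j$ and its own bit. Since $\xi_j$ is independent of the sum, the leakage is zero.

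Now suppose a perfectly secure protocol exists, and fix a value of its common randomness. The parity $F$ of the outputs is then a $\{0,1\}$-valued function $f(\rho_1,\rho_2,\rho_3)$. Let $\pi_j$ be the p.m.f.\ of $\rho_j$, restricted to its support. Privacy gives $\Pr[F=1|\rho_j]=\lambda$ for every $j$ and every value of $\rho_j$. In particular,
\[
\lambda=\sum_{\rho_1,\rho_2,\rho_3}\pi_1(\rho_1)\pi_2(\rho_2)\pi_3(\rho_3)f(\rho_1,\rho_2,\rho_3).
\]
Since $\lambda$ is transcendental, the field generated over $\mathbb Q$ by the numbers $\pi_j(\rho)$ has a derivation $\partial$ with $\partial\lambda=1$. The Leibniz rule gives
\[
1=\partial\lambda=\sum_j\sum_\rho\partial\pi_j(\rho)\Pr[F=1|\rho_j=\rho]=\lambda\sum_j\partial1=0,
\]
a contradiction.
\end{proof}

\section{Discussion}\label{sec:disc}

The statement one would like is that asymptotic security implies one-shot statistical security on every graph, for every input distribution and with any number of rounds. We have proved it when all coalitions are rectangular, and when there are no private links and the number of rounds is bounded. We have neither a proof nor a counterexample when some coalition is not rectangular and the protocol uses private links or unboundedly many rounds. The exponent in Theorem~\ref{thm:public} comes from compactness and depends on the schedule. We also prove no strong converse for private links.

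For a fixed schedule, \eqref{eq:c0}--\eqref{eq:c3} form a finite system of polynomial equations, so feasibility is decidable for algebraic $q$. The characterizations by statistical security are single-letter but have no cardinality bounds, and we claim no algorithm for them.

Exponential parallel repetition has recently been proved for multiplayer XOR games~\cite{BM} and then for all multiplayer games (see~\cite{PR}). Theorem~\ref{thm:public} neither uses nor reproves these results. Our users may announce their outputs at the revealed positions, which players in a game cannot do. It would be interesting to know whether those methods help with the cases left open here.

\appendices

\section{Preliminaries}\label{app:prelim}

\emph{Continuity.} If two p.m.f.s of $(F,W)$ are within distance $\epsilon\le1/2$, their values of $H(F|W)$ differ by at most $\epsilon\log|\mathcal F|+h(\epsilon)$, where $h$ is the binary entropy. To see this, couple the two pairs optimally and condition on whether they agree. The bound does not involve the alphabet of $W$. Together with Pinsker's inequality, it shows that for $n=1$ the left sides of \eqref{eq:corr} and \eqref{eq:priv} all tend to zero if and only if all the $\varepsilon_S$ do.

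\emph{Change of measure.} Say that a public protocol has \emph{defect} $\gamma$ if there are a p.m.f.\ $\tP$ of $(M,A^n)$ and simulators $s_S$ such that
\[
D(\tP\|P)\le\gamma n,\qquad D(\tP\|q^ns_S)\le\gamma n\quad(S\in\cS).
\]
Running independent copies in parallel preserves the schedule and this property.

\begin{lemma}\label{lem:com}
If no protocol in a family has a defect smaller than $c$, the family obeys the strong converse with exponent $c$.
\end{lemma}

\begin{proof}
Take optimal simulators. The pointwise minimum of $P$ and all the $q^ns_S$ has mass $\omega\ge1-\sum_S\varepsilon_S$. If $\omega>0$, normalizing this minimum gives a $\tP$ whose divergences are all at most $\log(1/\omega)$. Hence $\omega\le e^{-cn}$, which is \eqref{eq:sc1}.

For \eqref{eq:sc2}, normalize $\min\{P(a^n),q^n(a^n)\}P(m|a^n)$, whose mass is at least $\eta$. The result satisfies $\tP\le P/\eta$ and $\tP_{A^n}\le q^n/\eta$, so $D(\tP\|P)\le\log(1/\eta)$. With $s_S=P_{M|A_S^n}$,
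\[
D(\tP\|q^ns_S)=D(\tP_{A^n}\|q^n)+\sum_{a^n}\tP(a^n)D\big(P_{M|a^n}\|P_{M|a_S^n}\big)\le\log\frac1\eta+\frac1\eta I_P(M;A^n|A_S^n).
\]
Thus $cn\le\log(1/\eta)+\eta^{-1}\max_SI_P(M;A^n|A_S^n)$.
\end{proof}

In Appendices~\ref{app:public} and~\ref{app:two}, information quantities are evaluated under $\tP$ unless marked otherwise. The chain rule for divergence gives
\begin{gather}
D(\tP_{A^n}\|q^n)+I(M;A^n|A_S^n)\le\gamma n,\label{eq:f1}\\
D(\tP_{M_0X^n}\|P_{M_0}q_X^n)+\sum_{t=1}^rI(M_t;X^n|X^n_{\sigma(t)},M_{<t})\le\gamma n,\label{eq:f2}\\
I_P(F;F'|W)=0\quad\Longrightarrow\quad I(F;F'|W)\le\gamma n.\label{eq:f3}
\end{gather}
In \eqref{eq:f3}, $F,F',W$ are any functions of $(M,A^n)$. It holds because $D(\tP\|P)$ is at least the conditional divergence of $\tP_{F|F'W}$ from $P_{F|W}$, which is at least $I(F;F'|W)$.

\section{Proof of Theorem~\ref{thm:public}}\label{app:public}

\subsection{Two lemmas}

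Let $N\ge2$, let $N^N$ divide $n$, and put $d_s=n/N^s$ for $0\le s\le N$. Independently of everything else, draw $s$ uniformly from $\{0,\dots,N-1\}$. Then draw $R\subseteq[n]$ uniformly subject to $|R^c|=d_s$, and draw $i$ uniformly from $R^c$.

\begin{lemma}\label{lem:pin}
Let $F,W,E^n$ be random variables. Let $Y(l)$ and $\Xi(l)$ be fixed functions of $E(l)$, each with at most $|\cA|$ values. Suppose that
\[
I(F;Y^n|\Xi^n,W,E(R_0))\le\gamma n\quad\text{for every fixed }R_0\subseteq[n].
\]
Then
\[
I(F;Y(i)|\Xi(i),W,E(R),i,R)\le\frac{3L}N+\gamma N^N.
\]
\end{lemma}

\begin{proof}
Let $f(d)$ be the average of $H(Y(l)|\Xi(l),W,E(R_0))$ over all pairs $(l,R_0)$ with $|R_0^c|=d$ and $l\notin R_0$. Define $g(d)$ in the same way, with $F$ added to the conditioning. We must bound the average of $f(d_s)-g(d_s)$ over $s$.

Fix $s$ and write $d=d_s$, $d'=d_{s+1}$. Partition $[n]$ into sets $R_0,B,B'$ with $|B'|=d'-1$ and $|B|=d-d'+1$. Since $E(R_0)$ determines $\Xi(R_0)$,
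\begin{align*}
I(F;Y(B)|\Xi(B),W,E(R_0))&\le H(\Xi(B'))+I(F;Y(B)|\Xi^n,W,E(R_0))\\
&\le(d'-1)L+\gamma n.
\end{align*}
On the other hand, the chain rule and the fact that conditioning reduces entropy give
\begin{align*}
H(Y(B)|\Xi(B),W,E(R_0))&\ge\sum_{l\in B}H\big(Y(l)\big|\Xi(l),W,E(R_0\cup B\setminus\{l\})\big),\\
H(Y(B)|\Xi(B),F,W,E(R_0))&\le\sum_{l\in B}H\big(Y(l)\big|\Xi(l),F,W,E(R_0)\big).
\end{align*}
The complement of $R_0\cup B\setminus\{l\}$ has $d'$ elements. Averaging over all partitions therefore yields
\[
f(d')-g(d)\le\frac{(d'-1)L+\gamma n}{d-d'+1}\le\frac L{N-1}+2\gamma N^{N-1}.
\]
Add $f(d)-f(d')$ to both sides and average over $s$. The added terms telescope to $(f(d_0)-f(d_N))/N\le L/N$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:card}
For a p.m.f.\ $p$ of $(U_0,\dots,U_{r'},A)$, let $\mu_t$ be the conditional p.m.f.\ of $A$ given $U_{\le t}$, and let $\mu_{-1}=p_A$. Let $w(p)=\sum_{t=-1}^{r'}\mathbb E\,\phi_t(\mu_t)$, where the $\phi_t$ are continuous. Then the infimum of $w$ over all finite alphabets is attained with $|\mathcal U_t|\le|\cA|$ for all $t$.
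\end{lemma}

\begin{proof}
Process the tree of values $u_{<t}$ from the root down. At each node, change the probabilities of its children while keeping the conditional law of $(A,U_{>t})$ given each child. Preserving the node's posterior imposes $|\cA|$ linear equations on these nonnegative probabilities, and $w$ is affine in them. So some minimizer uses at most $|\cA|$ children. Relabelling the children of each node does not change $w$. Finally, $w$ is continuous on the compact set of p.m.f.s with $|\mathcal U_t|=|\cA|$.
\end{proof}

\subsection{Single-letterization}

By Lemma~\ref{lem:com}, it suffices to assume that protocols with schedule $\sigma$ have arbitrarily small defect, and to construct the perfectly secure protocols named in the theorem. The ``if'' statements are immediate.

Fix $N$. Take a protocol with defect $\gamma=N^{-N-1}$, and run copies in parallel so that $N^N$ divides $n$. Under $\tP$, define $A=A(i)$ and
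\[
U_0=(M_0,i,R,X(R)),\qquad U_t=M_t\quad(t\in[r]),\qquad U_{r+j}=Z_j(R)\quad(j\in[k]).
\]
Let $p$ be the resulting p.m.f. Thus $U=(M,i,R,A(R))$.

Since $i$ is uniform on $[n]$, \eqref{eq:f1} gives $D(p_A\|q)\le\gamma$. Divergence from a product measure is superadditive. Apply this to the $d_s$ positions outside $R$, conditionally on $(M_0,X(R))$ in \eqref{eq:f2} and on $A(R)$ in \eqref{eq:f1}. We obtain
\begin{equation}\label{eq:indep}
I(U_0;X)\le\gamma N^{N-1},\qquad I(i,R,A(R);A)\le\gamma N^{N-1}.
\end{equation}

Next apply Lemma~\ref{lem:pin} with each of the following choices.
\[
\begin{array}{ccccc|l}
F&W&E&Y&\Xi&\text{quantity bounded}\\\hline
M_t&M_{<t}&X&X&X_{\sigma(t)}&I(U_t;X|X_{\sigma(t)},U_{<t}),\ t\le r\\
Z_j^n&M&(X,Z_{<j})&X&X_j&I(U_{r+j};X|X_j,U_{<r+j})\\
Z_j^n&M&A&(X,Z_{-j})&X_j&I(Z_j;X,Z_{-j}|X_j,U)\\
Z_j^n&M&X&X&X_j&I(Z_j;X|X_j,U_{\le r})\\
M&\text{constant}&A&A&A_S&I(M;A|A_S,i,R,A(R))
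\end{array}
\]
In the first four rows the hypothesis of the lemma follows from \eqref{eq:f3}. Indeed, under $P$ we have the Markov chains
\[
M_t-(X^n_{\sigma(t)},M_{<t})-X^n,\qquad Z_j^n-(X_j^n,M)-(X^n,Z^n_{-j}),
\]
and a Markov chain survives conditioning on a function of either end. In the last row the hypothesis follows from \eqref{eq:f1} and the chain rule. So every quantity in the last column is at most $(3L+1)/N$. The last row and \eqref{eq:indep} together give $I(U;A|A_S)=O(1/N)$.

Let $w(p)$ be the sum of $\tv{p_A-q}$, the left sides of \eqref{eq:c0}--\eqref{eq:c3} for the schedule $\sigma^+$, and $\sum_jI(Z_j;X|X_j,U_{\le r})$. We have shown that $w(p)=O(1/N)$. Each mutual information in $w$ is a signed sum of entropies of functions of $A$ given a prefix of $U$. So Lemma~\ref{lem:card} applies, and some $p$ has $w(p)=0$. This proves part~(ii).

\subsection{Removing the last $k$ rounds}

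Now assume privacy against each user, and take $p$ with $w(p)=0$. Join $a,a'\in\supp q$ whenever $a_j=a'_j$ for some $j$. Let $K$ be the connected component of $A$, that is, the G\'acs--K\"orner common part~\cite{GK}. It is a function of each $A_j$. By \eqref{eq:c3}, $p(u|a)$ is constant on components, so $U-K-A$.

Fix a component $\kappa$ and a value $u$ with $p(u|\kappa)>0$. Let $\cA_j^\kappa$ be the set of values of $a_j$ that occur in $\kappa$. By \eqref{eq:c2}, for all $a$,
\[
q(a,\kappa)\,p(u|\kappa)=p(x,u)\prod_jp(z_j|x_j,u)\,\mathbf 1\{a_j\in\cA_j^\kappa\}.
\]
It follows that $q(z|x,\kappa)=\prod_jq(z_j|x_j,\kappa)$.

Since $w(p)=0$, we also have $K-(X_j,U_{\le r})-X$ for every $j$. So user $\sigma(r)$ can draw $K$ from $p(\kappa|x_{\sigma(r)},u_{\le r})$ and append it to $U_r$. Each user then draws $Z_j$ from $q(z_j|x_j,K)$. Because $U_{\le r}-K-A$, this protocol reproduces the law of $(U_{\le r},K,A)$ under $p$. It has schedule $\sigma$, it is exactly correct, and it satisfies $(U_{\le r},K)-A_j-A$ for every $j$. This proves part~(i).\hfill$\square$

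\section{Proof of Theorem~\ref{thm:links}}\label{app:links}

Cases (a) and (b) are immediate from the definition, and statistical security implies asymptotic security. For the other direction, let $\Pi$ be a protocol of blocklength $n$ that satisfies \eqref{eq:corr} and \eqref{eq:priv} with $\epsilon\le1/2$.

\emph{Generating one dummy input.} Let $\nu_S$ be the p.m.f.\ obtained by drawing $x_S$ from $q_{X_S}$ and then $x_{S^c}$ uniformly from the support of $q(\cdot|x_S)$. Choose $\alpha>0$ with $\alpha|\cS|<1$ and $\alpha\sum_S\nu_S\le q_X$. The users publicly draw a type, which equals each $S\in\cS$ with probability $\alpha$ and equals $*$ otherwise.
\begin{itemize}
\item On type $*$, they publicly draw $x$ with probability proportional to $q_X-\alpha\sum_S\nu_S$.
\item On type $S$, they publicly draw $x_S$. In each component of $\mathsf G-S$, one user draws the inputs of that component uniformly from its factor of the support. That user passes them privately along a spanning tree of the component.
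\end{itemize}
By rectangularity, type $S$ produces $\nu_S$. So the dummy has p.m.f.\ $q_X$, and at most $k$ rounds are used.

Fix $S\in\cS$. Given the dummy $x$, the type is $S$ with probability $\alpha\nu_S(x)/q_X(x)\ge\beta:=\alpha/|\cA|$. In that case the coalition sees only the type and $x_S$. Its view of the procedure is therefore a degraded version of the output of an \emph{erasure channel}, which shows only $x_S$ with probability $\beta$ and shows $x$ otherwise.

\emph{The one-shot protocol.} The users publicly choose a uniform $i\in[n]$ and put their real inputs at position $i$. They generate independent dummies for the other positions in parallel, run $\Pi$, and output $Z_j(i)$. The error is at most $\epsilon$.

Let $R_\theta$ contain each position independently with probability $\theta$. Write $J_l(\theta)$ for the variables $\big(V_S,A_S^n,R_\theta\setminus\{l\},A(R_\theta\setminus\{l\})\big)$, where $V_S$ is the view in $\Pi$. The run of $\Pi$ depends on the dummy generation only through $X^n$. So the leakage to $S$ is at most
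\begin{equation}\label{eq:leak}
\frac1n\sum_{l=1}^nI_P\big(J_l(1-\beta);A(l)\big|A_S(l)\big).
\end{equation}

Let $Q=q^nP_{V_S|A^n}$, with the conditional p.m.f.\ chosen arbitrarily where it is undefined. Then $Q$ is within $\epsilon$ of the law of $(A^n,V_S)$. Put $\epsilon'=2\epsilon L+2h(\epsilon)$. By continuity, $I_Q(V_S;A^n|A_S^n)\le n(\epsilon+\epsilon')$, and replacing $P$ by $Q$ changes \eqref{eq:leak} by at most $\epsilon'$.

Let $\varphi_l(\theta)=I_Q(J_l(\theta);A(l)|A_S(l))$. This is nondecreasing in $\theta$. The positions are independent under $Q$, so $\varphi_l(\theta)$ is the average over $R_\theta$ of $I_Q(V_S;A(l)|A_S^n,A(R_\theta\setminus\{l\}))$. Give the positions independent uniform labels in $[0,1]$ and apply the chain rule in the order of the labels:
\[
I_Q(V_S;A^n|A_S^n)=\sum_l\int_0^1\varphi_l(\theta)\,d\theta\ge\beta\sum_l\varphi_l(1-\beta).
\]
Hence \eqref{eq:leak} is at most $\epsilon'+(\epsilon+\epsilon')/\beta$. Since $\beta$ does not depend on $\Pi$, this tends to zero with $\epsilon$.\hfill$\square$

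\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

The first assertion follows from continuity. By Lemma~\ref{lem:com}, it remains to show that a protocol with defect $\gamma$ forces $\delta^2\le42\gamma$.

For sequences $F^n,G^n$ and a variable $W$, define
\begin{align*}
\Psi(F,G|W)&=\sum_lI\big(F({<}l);G(l)\big|F({\ge}l),G({<}l),W\big)\\
&=\sum_lI\big(G({>}l);F(l)\big|G({\le}l),F({>}l),W\big).
\end{align*}
The two sums agree because $\sum_l[H(F({>}l),G({\le}l)|W)-H(F({\ge}l),G({<}l)|W)]$ telescopes to $H(G^n|W)-H(F^n|W)$. This is the Csisz\'ar sum identity. Expanding in two ways, for any $W'$,
\begin{align}
\sum_lI\big(W',F^n;G(l)\big|F({\ge}l),G({<}l),W\big)&=\Psi(F,G|W)+I(W';G^n|F^n,W)\label{eq:id1}\\
&=\Psi(F,G|W,W')+\sum_lI\big(W';G(l)\big|F({\ge}l),G({<}l),W\big).\label{eq:id2}
\end{align}
The mirror images of these identities, with $F$ and $G$ exchanged and the order of positions reversed, hold with the same $\Psi$.

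Let $i$ be uniform on $[n]$ and independent of the rest. Let $p$ be the law of $A=A(i)$ and
\[
U_0=(M_0,i,X_1({>}i),X_2({<}i)),\quad U_t=M_t\ (t\in[r]),\quad U_{r+1}=Z_1({>}i),\quad U_{r+2}=Z_2({<}i).
\]
Assign $U_0$ and $U_{r+1}$ to user~1 and $U_{r+2}$ to user~2. Write $v_t=I(U_t;X|X_{\sigma(t)},U_{<t})$ for $0\le t\le r+2$. By \eqref{eq:f1}, $D(p_A\|q)\le\gamma$.

\emph{Rounds $0,\dots,r$.} Entropy is at most cross-entropy, so
\[
nv_0+\Psi(X_1,X_2|M_0)=nH_p(X_2|X_1)-H(X_2^n|X_1^n,M_0)\le D(\tP_{M_0X^n}\|P_{M_0}q_X^n).
\]
For $t\in[r]$, \eqref{eq:id1} and \eqref{eq:id2}, or their mirror images, give
\[
nv_t+\Psi(X_1,X_2|M_{\le t})=\Psi(X_1,X_2|M_{<t})+I(M_t;X^n|X^n_{\sigma(t)},M_{<t}).
\]
Summing and using \eqref{eq:f2},
\[
n\sum_{t=0}^rv_t+\Psi(X_1,X_2|M)\le\gamma n.
\]

\emph{The last two rounds and the outputs.} By \eqref{eq:id1} and \eqref{eq:f3},
\[
\sum_lI\big(A_1^n;X_2(l)\big|X_1({\ge}l),X_2({<}l),M\big)=\Psi(X_1,X_2|M)+I(Z_1^n;X_2^n|X_1^n,M)\le2\gamma n.
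\]
The left side is at least $nv_{r+1}$, and it is also at least $\Psi(A_1,X_2|M)$. The mirror image of \eqref{eq:id1} then gives
\[
\sum_lI\big(A_2^n;A_1(l)\big|X_2({\le}l),A_1({>}l),M\big)=\Psi(A_1,X_2|M)+I(Z_2^n;A_1^n|X_2^n,M)\le3\gamma n.
\]
By the chain rule, $v_{r+2}+I(Z_2;A_1|X_2,U)\le3\gamma$. Exchanging the users and reversing the positions in the last two displays gives $I(Z_1;A_2|X_1,U)\le3\gamma$.

\emph{Privacy.} Using cross-entropy again, and then \eqref{eq:f1},
\[
nI(U;A_2|A_1)\le nH_p(A_2|A_1)-H(A_2^n|A_1^n,M)\le D(\tP_{A^n}\|q^n)+I(M;A^n|A_1^n)\le\gamma n.
\]
The same holds with the users exchanged. Hence $D(p\|q\,p_{U|A_j})\le2\gamma$ for $j=1,2$.

\emph{The one-shot protocol.} Let $\hat p$ be induced by inputs drawn from $q_X$, encoders $p(u_t|x_{\sigma(t)},u_{<t})$ and decoders $p(z_j|x_j,u)$. Then
\[
D(p\|\hat p)=D(p_X\|q_X)+\sum_{t=0}^{r+2}v_t+I(Z_1;X|X_1,U)+I(Z_2;A_1|X_2,U)\le10\gamma.
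\]
By Pinsker's inequality, each simulation error of this protocol is at most $(\sqrt5+1)\sqrt\gamma$. So $\delta^2\le4(\sqrt5+1)^2\gamma\le42\gamma$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

\emph{Converse.} Every two-user protocol satisfies
\begin{equation}\label{eq:total}
I(M;A^n|A_1^n)+I(M;A^n|A_2^n)=I(M;A^n)+I(X_1^n;X_2^n|M)-I(A_1^n;A_2^n),
\end{equation}
because $I(A_1^n;A_2^n|M)=I(X_1^n;X_2^n|M)$. Interaction does not increase the mutual information between the inputs~\cite{Maurer,AC}. So under \eqref{eq:corr}, continuity gives
\begin{equation}\label{eq:slack}
0\le\tfrac1n\big[I(M;A^n|A_1^n)+I(M;A^n|A_2^n)\big]\le R_0+R_1+R_2-C+o(1),
\end{equation}
where $o(1)\to0$ as $\epsilon\to0$. This proves the bound on the total rate. It also shows that protocols with total rate approaching $C$ are automatically private, in which case $\delta=0$ by Theorem~\ref{thm:two}. The other two bounds follow from $nR_1\ge I(X_1^n;M|X_2^n)\ge I(X_1^n;Z_2^n|X_2^n)$ and its counterpart for user~2.

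\emph{Exact correctness.} Assume $\delta=0$. We first construct one-shot protocols that are exactly correct and have arbitrarily small leakage. Compare the zero-error continuity argument of~\cite{BGPW} and the structure of simple functions in~\cite{MPR}.

Let $\hat p$ be a one-shot protocol with $\varepsilon_1,\varepsilon_2\le\epsilon$. It factors as $\hat p(u,a)=q_X(x)\alpha_u(a_1)\beta_u(a_2)$. Consider the bipartite graph whose edges are the pairs $(a_1,a_2)\in\supp q$. We claim:
\begin{equation}\label{eq:simple}
\text{if $a_1,a_2$ lie in one component and $q_X(x_1,x_2)>0$, then $q(a_1,a_2)>0$.}
\end{equation}
For an edge $a$, let $g_a(u)=\hat p(u,a)/q(a)$. It is within $O(\epsilon)$ in $\ell_1$ of both $s_1(\cdot|a_1)$ and $s_2(\cdot|a_2)$, with constants depending only on $q$. So all the $g_a$ in one component are within $O(\epsilon)$ of a single p.m.f.\ $s$. For small $\epsilon$, a set of values $u$ of $s$-probability at least $1/2$ has $s(u)/2\le g_a(u)\le2s(u)$ on every edge of the component.

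Join $a_1$ to $a_2$ by a path. The number $\alpha_u(a_1)\beta_u(a_2)$ is the product of $\alpha_u\beta_u$ over the odd edges, divided by the product over the even edges. For $u$ in the above set, it is thus at least a positive constant times $s(u)$. So $\hat p(a_1,a_2)$ stays bounded away from zero as $\epsilon\to0$, which proves \eqref{eq:simple}.

Let $\eta=\epsilon/\min_{a\in\supp q}q(a)$, and extend the protocol as follows. Each user announces the component containing its $A_j$, or a failure symbol if that value has probability zero under $q$. If they announce the same component, they keep their outputs with public probability $1-\eta$. The resulting sub-probability measure $p'$ of kept outcomes satisfies $p'\le q$, by \eqref{eq:simple} and the choice of $\eta$. In every other case the users exchange inputs and publicly draw new outputs with probability proportional to $q(x,z)-p'(x,z)$.

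The new protocol is exactly correct. It falls back with probability at most $\eta+\epsilon$, and otherwise the added announcements are functions of each $A_j$. So its simulation errors are at most $2\epsilon+\eta$. By continuity, its total leakage $\ell=I(U;A|A_1)+I(U;A|A_2)$ tends to zero with $\epsilon$.

\emph{Achievability.} We use \cite[Theorem~1]{YGA} in the following form, obtained by taking the first message there to be constant. If $U$ is the transcript of an exactly correct one-shot protocol, then \eqref{eq:corr} can be met asymptotically, with no privacy guarantee, at any rates satisfying
\begin{gather*}
R_1\ge I(X_1;U|X_2),\qquad R_2\ge I(X_2;U|X_1),\\
R_0+R_1+R_2\ge I(X_1;U|X_2)+I(X_2;U|X_1)+I(U;Z|X).
\end{gather*}
For the protocol just constructed,
\[
I(X_1;U|X_2)=I(X_1;Z_2|X_2)+I(X_1;U|A_2)\le I(X_1;Z_2|X_2)+\ell,
\]
and similarly for user~2. The bound on the total rate equals $I(U;A)+I(X_1;X_2|U)-I(X_1;X_2)$, which is $C+\ell$ by \eqref{eq:total}.

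Every triple in the stated region dominates a triple $(R_0,R_1,R_2)$ in the region with sum exactly $C$. For the latter, $(R_0,R_1+\ell,R_2+\ell)$ satisfies the conditions above. By \eqref{eq:slack}, the resulting protocols have leakage rate at most $2\ell+o(1)$. Letting $\ell\to0$ completes the proof.\hfill$\square$

\end{document}
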